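\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\arraystretch}{1.45}

\title{A short proof of the Ohyama--Okumura theorem\\ on R.~Fuchs' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Each Painlev\'e equation governs the monodromy preserving deformations of a linear equation $v_{zz}=V(z,t)v$. The monodromy itself can seldom be computed. It can be when the linear equation is a classical one written in a moving coordinate, and in 1911 R.~Fuchs \cite{Fuchs} raised the following question.
\begin{quote}
{\bf R.~Fuchs' problem.} Given an algebraic solution of a Painlev\'e equation, which substitution $x=x(z,t)$, $v=x_z^{-1/2}u$ removes $t$ from the linear equation?
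\end{quote}
For the sixth equation, such substitutions were studied by Doran \cite{Doran} and by Andreev and Kitaev \cite{AK}. For the first five, the problem was settled by Ohyama and Okumura \cite{OO}; see also the survey \cite{Oh}. They showed that the rational transformations of confluent hypergeometric equations produce exactly the symmetric solutions and, up to B\"acklund transformations, the algebraic solutions outside two families. Those two families come from an equation with constant coefficients.

Their proof bounds the degree by six, leaves the classification to a direct search, and then computes eighteen transformed equations one at a time. Later Diarra and Loray \cite{DL} classified the algebraic solutions of irregular Garnier systems. Their more general method uses the structure theorem of \cite{LPT}, an irregular Riemann--Hurwitz formula, and a reduction to the classification in the logarithmic case.

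In this paper we give a short proof of the whole theorem of \cite{OO} (Theorems \ref{cover} and \ref{final}). It rests on one observation: \emph{the function $x$ has at most three distinct zeros and poles}, because every zero of $dx/x$ is a singular point of the transformed equation. With two points, $x$ is a monomial and we get a symmetric solution. With three points, $dx/x$ has a single zero, and this zero is an algebraic solution. The solutions are identified by symmetry in the first case and by the chain rule in the second. Of the Schwarzian derivative we need only the double poles. The argument also supplies a case missing from the table in \cite{OO}, the cubic cover of $W_{k,1/6}$.

The theorem and the explicit maps are due to Ohyama and Okumura. The use of $dx/x$ is old in the theory of Belyi maps; see Vid\=unas and Sekiguchi \cite{VS}, who also study vector fields that annihilate such coverings. For the sixth equation, the role of the extra branch point is known from \cite{Doran,AK}. The reduction of the linear equation of a symmetric solution at $t=0$ is due to Kitaev \cite{Kitaev} and Kaneko \cite{Kaneko}. Our contribution is Lemma \ref{three} and the uniform treatment of the two cases.

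We quote two background results, as \cite{OO} does: the list of algebraic solutions and the list of linear equations. Neither concerns the transformations $x$. The first is used only in the last step, to know that no algebraic solution has been left out.

Section \ref{PA} recalls the special solutions, Section \ref{chg} the confluent hypergeometric equations, and Section \ref{iso} the linear equations of the Painlev\'e type. The theorem is proved in Section \ref{rational}.

\section{Review of the Painlev\'e equations}\label{PA}

We consider the equations
\begin{align*}
&\text{P1} & q''&=6q^2+t,\\
&\text{P2}(\alpha) & q''&=2q^3+tq+\alpha,\\
&\text{P34}(a) & q''&=\frac{q'^2}{2q}+2q^2-tq-\frac a{2q},\\
&\text{P4}(\alpha,\beta) & q''&=\frac{q'^2}{2q}+\frac32q^3+4tq^2+2(t^2-\alpha)q+\frac\beta q,\\
&\text{P3}'(\alpha,\beta,\gamma,\delta) & q''&=\frac{q'^2}q-\frac{q'}t+\frac{q^2(\alpha+\gamma q)}{4t^2}+\frac\beta{4t}+\frac\delta{4q},\\
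&\text{P5}(\alpha,\beta,\gamma,\delta) & y''&=\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)y'^2-\frac{y'}t+\frac{(y-1)^2}{t^2}\Bigl(\alpha y+\frac\beta y\Bigr)+\frac{\gamma y}t+\frac{\delta y(y+1)}{y-1}.
\end{align*}
For P5 we take $q=y/(y-1)$ as the unknown. As usual we exclude the cases solved by quadrature, namely P3$'$ with $\alpha=\gamma=0$ or $\beta=\delta=0$, and P5 with $\gamma=\delta=0$.

\subsection{Algebraic solutions}

For the following classical result see \cite{Mu1} (P2, P4), \cite{Mu2,OKSO} (P3), \cite{KLM,Wa} (P5) and the book \cite{GLS}. The equations P34 and deg-P5 (P5 with $\delta=0$) are equivalent to P2 and P3, respectively.

\begin{theorem}\label{seeds}
P1 has no algebraic solution. Up to B\"acklund transformations and scalings, every algebraic solution of the other equations is in the following list, where $k,m,h\in\mathbb C$ and $h\ne0$.
\[
\begin{array}{l|l|l}
\textup{name} & \textup{equation} & q\\ \hline
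\textup{P5-rat} & \textup{P5}(2m^2,-2m^2,0,-1/2) & 1/2\\
\textup{P4-Her} & \textup{P4}(0,-2) & -2t\\
\textup{P34-rat} & \textup{P34}(1/4) & t/2\\
\textup{P4-rat} & \textup{P4}(0,-2/9) & -2t/3\\
\textup{P2-rat} & \textup{P2}(0) & 0\\
D_6\textup{-alg} & \textup{P3}'(-8k,8k,4,-4) & -\sqrt t\\
D_8\textup{-alg} & \textup{P3}'(8,-8,0,0) & -\sqrt t\\
D_7\textup{-alg} & \textup{P3}'(0,-2,2,0) & t^{1/3}\\ \hline
\textup{P5-Lag} & \textup{P5}(h^2/2,-1/2,h,-1/2) & 1+h/t\\
\textup{deg-P5-alg} & \textup{P5}(h^2/2,-1/8,-2,0) & 1+h/(2\sqrt t)
\end{array}
\]
\end{theorem}

The names are those of \cite{OO}. In each of the last two rows we have corrected one misprinted parameter.

\subsection{Symmetric solutions}\label{symm}

For P1, P2, P34, P4 put $(d,w)=(5,2),(3,2),(3,1),(2,1)$, respectively. Each equation is invariant under $(q,t)\mapsto(\omega q,\omega^wt)$, where $\omega^d=1$. A solution meromorphic at $t=0$ is \emph{symmetric} if $q(\omega^wt)=\omega q(t)$ for all such $\omega$. In that case $q(0)$ is $0$ or $\infty$.

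The solutions of P1 and P2 with $q(0)=q'(0)=0$ are symmetric by uniqueness. There are also symmetric solutions with the leading terms
\[
t^{-2}\ \text{for P1},\qquad \pm t^{-1}\ \text{for P2},\qquad bt\ \text{for P34}(b^2)\text{ and P4}(\alpha,-b^2/2)\quad(b\neq0).
\]
Indeed, the solutions with such a leading term are parametrized by one free Laurent coefficient, and the symmetry fixes the one for which this coefficient is zero.

\section{Confluent hypergeometric equations}\label{chg}

The Whittaker equation $W_{k,m}$ and its degeneration $DW_m$ are
\[
u_{xx}=\Bigl(Q(x)+\frac{m^2-1/4}{x^2}\Bigr)u,\qquad
Q=\frac14-\frac kx\ \text{ for }W_{k,m},\qquad Q=\frac1x\ \text{ for }DW_m.
\]
We may assume $\operatorname{Re}m\ge0$. The \emph{pull-back} by $x=x(z)$ is the equation $v_{zz}=Vv$ satisfied by $v=x_z^{-1/2}u(x(z))$. Explicitly,
\begin{equation}\label{pull}
V=Q(x)x_z^2+\Bigl(m^2-\frac14\Bigr)\Bigl(\frac{x_z}x\Bigr)^2+S,\qquad
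S=\frac14\Bigl(\frac{x_{zz}}{x_z}\Bigr)^2-\frac12\Bigl(\frac{x_{zz}}{x_z}\Bigr)_z .
\end{equation}
If $x_z$ has order $e-1$ at $z=z_0$, then
\begin{equation}\label{S}
S=\frac{e^2-1}{4(z-z_0)^2}+O\Bigl(\frac1{z-z_0}\Bigr).
\end{equation}
For a monomial $x=cz^d$, formula \eqref{pull} becomes
\begin{equation}\label{mono}
z^2V+\frac14=
\begin{cases}
d^2(x^2/4-kx+m^2)&\text{for }W_{k,m},\\
d^2(x+m^2)&\text{for }DW_m.
\end{cases}
\end{equation}
In particular $x=z^2/16$ takes $DW_m$ to $W_{0,2m}$, which is Kummer's transformation. Since pull-backs compose, the pull-back of $DW_m$ by a square $f^2/16$ is that of $W_{0,2m}$ by $f$.

Write an equation in a local coordinate $s$. The point $s=0$ is irregular of \emph{rank} $r>0$ if $V$ has a pole of order $2r+2$. It has \emph{exponent difference} $\theta$ if $V=(\theta^2-1)/(4s^2)+O(1/s)$. A singular point with integer exponent difference and no logarithmic solution is \emph{apparent}. These notions do not depend on the choice of $s$.

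\begin{lemma}\label{local}
Pull back $W_{k,m}$ or $DW_m$ by a nonconstant rational function $x$.

\noindent 1) A pole of $x$ of order $\nu$ is irregular, of rank $\nu$ for $W_{k,m}$ and $\nu/2$ for $DW_m$.

\noindent 2) A zero of $x$ of order $\mu$ has exponent difference $2m\mu$. If $\mu\ge2$, it is nonsingular exactly when $2m\mu=1$. If $\mu=1$, it is nonsingular exactly for $W_{0,1/2}$.

\noindent 3) The remaining singular points are the zeros of $dx/x$. A zero of order $e-1$ is apparent, with exponent difference $e$.
\end{lemma}

\begin{proof}
For 1) and 2), choose $s$ with $x=s^{-\nu}$ or $x=s^\mu$ and read \eqref{mono}. At any other point the first two terms of \eqref{pull} and the functions $u(x)$ are holomorphic, so 3) follows from \eqref{S}.
\end{proof}

\section{Linear equations of the Painlev\'e type}\label{iso}

\subsection{Singularity types}

In the following symbols, $(r)$ is an irregular point of rank $r$ and $(0)$ is a regular singular point. We write $n$ for the number of factors $(0)$.
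\[
\begin{array}{c|l}
n=2 & \text{P5: }(0)^2(1),\ (0)^2(1/2)\\
n=1 & \text{P4: }(0)(2)\qquad \text{P34: }(0)(3/2)\\
n=0 & \text{P2: }(3)\qquad \text{P1: }(5/2)\qquad \text{P3}'\text{: }(1)^2,\ (1)(1/2),\ (1/2)^2
\end{array}
\]
An equation $v_{zz}=Vv$ on the Riemann sphere is \emph{of the Painlev\'e type} if its irregular points are those of one of these symbols and it has at most $n$ other singular points, not counting one possible apparent point with exponent difference $2$. Thus it has at most $n+1$ regular singular points in all. We allow points to be absent, so the Whittaker, Weber and Airy equations are included.

\subsection{List of equations}

The system $v_{zz}=Vv$, $v_t=Av_z-\frac12A_zv$ is compatible if and only if
\begin{equation}\label{compat}
V_t=AV_z+2A_zV-\tfrac12A_{zzz}.
\end{equation}
We write the equations of Garnier and Okamoto in the common form
\begin{equation}\label{form}
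V=V_0+\frac3{4(z-q)^2}+\frac1{\tau(z)}\Bigl(K+\frac M{z-q}\Bigr),
\end{equation}
where $q,K,M$ are functions of $t$ and $\tau(q)\not\equiv0$. For P5 we have moved the irregular point to infinity by $z\mapsto z/(z-1)$.
\[
\begin{array}{l|c|c|c|c}
 & V_0 & \tau & A & M\\ \hline
\text{P1} & 4z^3+2tz & 1 & \frac1{2(z-q)} & -q'\\
\text{P2} & z^4+tz^2+2\alpha z & 1 & \frac1{2(z-q)} & -q'\\
\text{P34} & \frac{z-t}2+\frac{a-1}{4z^2} & z & -\frac z{z-q} & \frac{q'-1}2\\
\text{P4} & \frac{(z+2t)^2}{16}-\frac\alpha4-\frac{\beta+2}{8z^2} & z & \frac{2z}{z-q} & -\frac{q'+2}4\\
\text{P3}' & \frac\gamma{16}+\frac\alpha{8z}-\frac{\beta t}{8z^3}-\frac{\delta t^2}{16z^4} & z^2 & \frac{qz}{t(z-q)} & -\frac{tq'+q}2\\
\text{P5} & -\frac{\delta t^2}2-\frac{\gamma t}{2z}-\frac{2\beta+1}{4z^2}+\frac{2\alpha-1}{4(z-1)^2} & z(z-1) & \frac{z(z-1)}{t(z-q)} & -\frac{tq'+2q-1}2
\end{array}
\]

\begin{theorem}[\cite{Garnier,Okamoto}; see \cite{OO2} for P34]\label{lax}
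With $V_0,\tau,A$ as in the table, \eqref{form} satisfies \eqref{compat} if and only if $M$ is as in the table, $z=q$ is apparent, and $q$ solves the Painlev\'e equation.
\end{theorem}

The three conditions come from the coefficients of $(z-q)^{-3}$, $(z-q)^{-2}$ and $(z-q)^{-1}$ in \eqref{compat}. The second says that the constant term of $V$ at $z=q$ is the square of its residue, and it determines $K$ rationally in $t,q,M$. So each solution $q$ has exactly one such linear equation, which we call $L_q$.

\section{Rational transforms of $W_{k,m}$ and $DW_m$}\label{rational}

A function of degree one only changes the coordinate. By a \emph{rational transformation} we therefore mean a rational function $x(z)$ of degree $d\ge2$. Let $N$ be the number of its distinct zeros and poles on the sphere.

\begin{lemma}\label{three}
If the pull-back of $W_{k,m}$ or $DW_m$ by $x$ is of the Painlev\'e type, then $N\le3$.
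\end{lemma}

\begin{proof}
The form $dx/x$ has $N$ simple poles, hence $N-2$ zeros counted with multiplicity. Suppose $N\ge4$. By Lemma \ref{local}, these zeros give at least two singular points, or one with exponent difference at least $3$. Hence $n\ge1$, and so there is a single irregular point, of rank at most $2$. Thus $x$ has one pole and at least three distinct zeros. This leaves only $DW_m$ with $d=3$ or $4$, and then $n=1$. But two of the zeros of $x$ are now simple, hence singular. Together with a zero of $dx/x$ they give three regular singular points, which is more than $n+1$.
\end{proof}

The symbol $(\mu_1+\cdots|\nu_1+\cdots)$ records the orders of the zeros and of the poles of $x$. For $DW_m$ we omit the squares $x=f^2/16$ with $\deg f\ge2$, since they are already counted as transformations of $W_{0,2m}$.

\begin{theorem}\label{cover}
A rational transformation takes $W_{k,m}$ or $DW_m$ to an equation of the Painlev\'e type if and only if, after a M\"obius change of $z$, it occurs in one of the following tables.

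\smallskip\noindent 1) Two points:
\[
\begin{array}{l|c|c|l}
DW_m & z^2/16 & (0)(1) & \textup{Kummer}\\
W_{k,m} & z^2/4 & (0)(2) & \textup{P4-sym}\\
DW_m & z^3/18 & (0)(3/2) & \textup{P34-sym}\\
W_{k,1/3},\ W_{k,1/6} & 2z^3/3 & (3) & \textup{P2-sym}\\
DW_{1/5},\ DW_{1/10} & 4z^5/25 & (5/2) & \textup{P1-sym}
\end{array}
\]
2) Three points, with $t\ne0$ and any choice of its roots:
\[
\begin{array}{l|c|c|c|l}
DW_m & (1+1|2) & t^2z(z-1)/16 & (0)^2(1) & \textup{P5-rat}\\
W_{0,1/2} & (1+1|2) & z(z+4t)/4 & (0)(2) & \textup{P4-Her}\\
DW_{1/4} & (2+1|3) & z(z-3t/2)^2/18 & (0)(3/2) & \textup{P34-rat}\\
DW_{1/6} & (3+1|4) & z(z+8t/3)^3/256 & (0)(2) & \textup{P4-rat}\\
DW_{1/6} & (3+3|6) & (z^2+t)^3/36 & (3) & \textup{P2-rat}\\
W_{k,1/4} & (2|1+1) & (z-\sqrt t)^2/z & (1)^2 & D_6\textup{-alg}\\
DW_{1/4} & (2|1+1) & (z-\sqrt t)^2/z & (1/2)^2 & D_8\textup{-alg}\\
DW_{1/6} & (3|2+1) & (z+2t^{1/3})^3/(32z) & (1)(1/2) & D_7\textup{-alg}
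\end{array}
\]
\end{theorem}

\begin{proof}
We use Lemma \ref{local} throughout. When $x$ has a single pole, its rank is $r=d$ for $W_{k,m}$ and $r=d/2$ for $DW_m$, and $1\le r\le3$.

Let $N=2$. We may take $x=cz^d$ with any $c\ne0$ we like, and only $0$ and $\infty$ can be singular. If $r\le2$, then $n\ge1$ and there is no condition; this gives the first three rows. If $r>2$, then $n=0$, so $2md$ is $1$ or $2$; this gives the last two.

Let $N=3$. The zero of $dx/x$ is singular, so at most $n$ zeros of $x$ are singular.
\begin{itemize}
\item Two poles. Then $n=0$, so $2md=1$. Both ranks are at most $1$, so the poles have orders $1+1$, or $2+1$ for $DW_m$ ($2+2$ gives a square). These are the last three rows.
\item Two zeros, $r=1$. This is $DW_m$ with $(1+1|2)$.
\item Two zeros, $1<r\le2$. Then $n=1$, so one zero is nonsingular. For $W_{k,m}$ both zeros are simple, which forces $W_{0,1/2}$. For $DW_m$ they have orders $2+1$ or $3+1$ ($2+2$ gives a square), which forces $m=1/4$ or $1/6$.
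\item Two zeros, $r>2$. Then $n=0$, so both have order $1/(2m)$. Hence $d$ is even, and we have $DW_{1/6}$ with $(3+3|6)$.
\end{itemize}
A M\"obius map puts the three points where the listed function $x(z,t)$ has them at $t=1$, so that $x=c\,x(z,1)$. Each listed function has the form $t^\kappa x(z/t^\lambda,1)$ with $\kappa\ne0$. Hence $c$ is absorbed by a choice of $t$ and a scaling of $z$.

Conversely, every row has the stated type by Lemma \ref{local}. In the two cases of P1-sym and P2-sym with $2md=2$, the origin is apparent because $2m\notin\mathbb Z$ excludes logarithms.
\end{proof}

The Weber equation is the case $m=1/4$ of P4-sym, and the Airy equation is the case $m=1/6$ of P34-sym.

\subsection{Exact form}

We now justify the names in the last columns.

\subsubsection{Two points}

\begin{proposition}\label{sym}
For every symmetric solution $q$, the equation $L_q$ has a limit at $t=0$, and this limit is a pull-back in the first table. Every pull-back in the last four rows of that table arises in this way.
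\end{proposition}

\begin{proof}
Expand $V$ and $A$ in Laurent series in $t$ with coefficients in $\mathbb C(z)$. Whether $q(0)$ is $0$ or $\infty$, the series $A$ has no pole. If $V$ had a pole of order $j\geq1$, the left side of \eqref{compat} would have a pole of order $j+1$, and the right side one of order at most $j$. So $V(z,0)$ exists, and so does the limit $R(z)$ of $K+M/(z-q)$. Taking the limit of the $z$-derivative $-M/(z-q)^2$, we get
\begin{equation}\label{R}
R=\text{const}+\frac{M(0)}z\ \text{ if }q(0)=0,\qquad
R=\text{const}-\frac M{q^2}\Big|_{t=0}\,z\ \text{ if }q(0)=\infty.
\end{equation}
Hence $z^2V(z,0)$ is a polynomial with the same leading term as $z^2V_0$. This term is $4z^5$, $z^6$, $z^3/2$, $z^4/16$ for P1, P2, P34, P4, respectively.

The substitution $(z,t)\mapsto(\omega z,\omega^wt)$ preserves $q/z$, $z^2V_0$ and $tA/z$. By the uniqueness of $L_q$ it preserves $z^2V$. So $z^2V(z,0)$ is a polynomial in $z^d$, of degree one or two. It therefore has the form \eqref{mono}, with $x$ as in the first table.

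It remains to read off $k$ and $m$. Keeping only the powers of $z^d$ that come from \eqref{form} and \eqref{R}, we find
\[
\begin{array}{l|l|l}
\text{solution} & z^2V(z,0)+\frac14 & \text{parameters}\\ \hline
\text{P1},\ q(0)=0 & 4z^5+1 & m=1/5\\
\text{P1},\ q\sim t^{-2} & 4z^5+\frac14 & m=1/10\\
\text{P2},\ q(0)=0 & z^6+2\alpha z^3+1 & m=1/3,\ k=-\alpha/3\\
\text{P2},\ q\sim\pm t^{-1} & z^6+(2\alpha\mp1)z^3+\frac14 & m=1/6,\ k=-(2\alpha\mp1)/6\\
\text{P34},\ q\sim bt & \frac12z^3+\frac14(b+1)^2 & m=\pm(b+1)/6\\
\text{P4},\ q\sim bt & \frac1{16}z^4-\frac\alpha4z^2+\frac1{16}(b-2)^2 & m=\pm(b-2)/8,\ k=\alpha/4
\end{array}
\]
For P1 and P2 these are all the symmetric solutions, and for P34 and P4 the first table imposes no condition on $k,m$. This proves the first assertion. The listed solutions exist by Section \ref{symm}, and they give all the required values of $k,m$: in the last two lines take $b=-6m-1$ and $b=8m+2$, which are nonzero.
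\end{proof}

\subsubsection{Three points}

\begin{lemma}\label{chain}
Let $v_{zz}=Vv$ be the pull-back by $x(z,t)$ of an equation independent of $t$. Suppose that, for some $q(t)$ and some row of the table in Section \ref{iso},

\noindent (i) $x_t/x_z=A$;

\noindent (ii) $F=\tau\cdot\bigl(V-V_0-\frac34(z-q)^{-2}\bigr)$ is rational in $z$, with no pole on the sphere except possibly a simple one at $q$.

\noindent Then $q$ is a solution, and the pull-back is $L_q$.
\end{lemma}

\begin{proof}
By (ii), $V$ has the form \eqref{form}. By (i) and the chain rule, every solution $v=x_z^{-1/2}u(x)$ satisfies $v_t=Av_z-\frac12A_zv$. Hence \eqref{compat} holds, and Theorem \ref{lax} applies.
\end{proof}

\begin{proposition}\label{alg}
Each pull-back in the second table of Theorem \ref{cover} is $L_q$, where $q$ is the algebraic solution of the same name.
\end{proposition}

\begin{proof}
Put $G=Q(x)x_z^2$. Logarithmic differentiation gives
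\[
\begin{array}{l|c|c|c}
 & x_z/x & x_t/x & G\\ \hline
\text{P5-rat} & \frac{2z-1}{z(z-1)} & \frac2t & \frac{t^2}4+\frac{t^2}{16z(z-1)}\\
\text{P4-Her} & \frac{2(z+2t)}{z(z+4t)} & \frac4{z+4t} & \frac{(z+2t)^2}{16}\\
\text{P34-rat} & \frac{3(z-t/2)}{z(z-3t/2)} & \frac{-3}{z-3t/2} & \frac{z-t}2+\frac{t^2}{8z}\\
\text{P4-rat} & \frac{4(z+2t/3)}{z(z+8t/3)} & \frac8{z+8t/3} & \frac{(z+2t)^2}{16}+\frac{2t^3}{27z}\\
\text{P2-rat} & \frac{6z}{z^2+t} & \frac3{z^2+t} & z^4+tz^2\\
D_6\text{-alg} & \frac{z+\sqrt t}{z(z-\sqrt t)} & \frac{-1}{\sqrt t(z-\sqrt t)} & \frac14-\frac kz-\frac{t+4k\sqrt t}{2z^2}-\frac{kt}{z^3}+\frac{t^2}{4z^4}\\
D_8\text{-alg} & \frac{z+\sqrt t}{z(z-\sqrt t)} & \frac{-1}{\sqrt t(z-\sqrt t)} & \frac1z+\frac{2\sqrt t}{z^2}+\frac t{z^3}\\
D_7\text{-alg} & \frac{2(z-t^{1/3})}{z(z+2t^{1/3})} & \frac{2t^{-2/3}}{z+2t^{1/3}} & \frac18-\frac{3t^{2/3}}{8z^2}+\frac t{4z^3}
\end{array}
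\]
In each row $q$ is the zero of $dx/x$, and the first two columns give (i).

We check (ii). By \eqref{pull}, $V-G$ has at most double poles and is $O(z^{-2})$ at infinity. The last column shows that $\tau(G-V_0)$ is bounded at the poles of $x$, which are $\infty$ and, for P3$'$, also $0$. So $F$ is bounded there. For P34, P4 and P5 the zeros of $\tau$ are simple zeros of $x$. At these points $V$ and $V_0$ have the same double pole coefficient $m^2-1/4$, so $F$ is again bounded. By Lemma \ref{local}, the only other pole of $V$ is $q$, where its double pole coefficient is $3/4$.
\end{proof}

\subsection{R.~Fuchs' problem}

\subsubsection{Split case}\label{split}

Lemma \ref{chain} also covers the two remaining solutions. We pull back $u_{xx}=u/4$ by
\[
\begin{array}{l|c|c|c}
 & x & x_z & x_t\\ \hline
\text{P5-Lag} & tz-h\log(z-1) & \frac{t(z-q)}{z-1} & z\\
\text{deg-P5-alg} & 4\sqrt{tz}-h\log\frac{\sqrt z-1}{\sqrt z+1} & \frac{2\sqrt t\,(z-q)}{\sqrt z\,(z-1)} & 2\sqrt{z/t}
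\end{array}
\]
Condition (i) is clear, and $V=x_z^2/4+S$ is rational with finite poles only at $0,1,q$. At infinity $V$ equals $t^2/4-ht/(2z)$ in the first case and $t/z$ in the second, up to $O(z^{-2})$. By \eqref{S}, its double pole coefficient is $3/4$ at $q$ and $(h^2-1)/4$ at $1$. At $0$ it is $0$ in the first case and $-3/16$ in the second. Comparison with $V_0$ gives (ii), so the pull-back is $L_q$. Up to normalization, $e^{x/h}$ is the exponential type transformation of \cite{OO}.

Neither equation comes from a rational transformation, whose only pole would have to be $\infty$. For deg-P5-alg the rank there is $1/2$, which is impossible for $d\ge2$. For P5-Lag the rank is $1$, which forces $DW_m$ and a quadratic polynomial $x$. Then $V=x_z^2/x+O(z^{-2})$ has no term in $1/z$ at infinity, contrary to $h\ne0$. (A function of degree one would leave at most one finite singular point. For generic $t$ this happens only for P5-Lag with $h=\pm1$.)

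\subsubsection{Summary}

\begin{theorem}[Ohyama--Okumura]\label{final}
1) Suppose that a rational transformation takes $W_{k,m}$ or $DW_m$ to an equation of the Painlev\'e type. Apart from Kummer's transformation, and up to a M\"obius change of $z$, this equation is $L_q$ at $t=0$ for a symmetric solution $q$, or $L_q$ at some $t\ne0$ for one of the first eight algebraic solutions in Theorem \ref{seeds}.

\smallskip\noindent
2) Conversely, for every symmetric solution, $L_q$ at $t=0$ is a rational pull-back of $W_{k,m}$ or $DW_m$. Up to B\"acklund transformations and scalings, every algebraic solution of P1--P5 or P34 is P5-Lag, deg-P5-alg, or a solution for which $L_q$ is the pull-back of a fixed $W_{k,m}$ or $DW_m$ by a function $x(z,t)$ rational in $z$.

\smallskip\noindent
3) For P5-Lag and deg-P5-alg, $L_q$ is not obtained by a rational transformation. It is the pull-back of $u_{xx}=u/4$ by an elementary function $x(z,t)$.
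\end{theorem}

\begin{proof}
Part 1) follows from Theorem \ref{cover} and Propositions \ref{sym} and \ref{alg}. Part 2) follows from the same propositions and Theorem \ref{seeds}. Part 3) was proved in Section \ref{split}.
\end{proof}

\end{document}
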